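\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Po}{\mathrm{Po}}
\newenvironment{sketch}{\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}}{\end{proof}}

\title{The Minimax Risk of the Unseen Species Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sample of expected size $t$ is drawn from an unknown discrete distribution, and one must predict how many new outcomes a further sample, $r$ times as large, will reveal. We determine the minimax mean squared error up to universal constants, for every $r>0$ and $t\ge3$. For fixed $r>1$ the normalized risk has order $t^{-2/(1+r)}(\log t)^{-3+2/(1+r)}$, which improves both the best upper bound and the best lower bound previously known. The parametric rate survives precisely up to $r=1+(2\log\log t+O(1))/\log t$. When $r\to\infty$, at any speed, we also identify the leading constant, in terms of best approximation by entire functions of exponential type. Linear estimators attain all of these bounds, and the results cover incidence data with sets of bounded size.
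\end{abstract}

\section{Introduction}

A collector knows how many species she has caught once, how many twice, and so on. She would like to know how many new ones a second expedition would bring. The question grew out of Fisher's analysis of Corbet's Malayan butterflies \cite{FCW} and is now called the unseen species problem.

Its difficulty depends on the ratio $r$ between the lengths of the two expeditions. For $r\le1$ an unbiased predictor achieves the parametric rate. Once $r$ is much larger than the logarithm of the sample size, no predictor is accurate for all populations. In between, the power of the sample size in the optimal error is known but the rate itself is not, and neither is the way the risk passes from one regime to the next. This paper gives the rate throughout.

\subsection{The Generalized Unseen Species Problem}

We work in the model of Eriksson \cite{E}. Let $\mu$ be an unknown distribution on the subsets of a countable set $\mathcal S$ of species, and write $\mu\prec B$ if it charges only sets with at most $B$ elements. We observe $n\sim\Po(t)$ independent draws from $\mu$. A second, independent expedition makes $m\sim\Po(rt)$ draws. With $T:=(1+r)t$, the target $S_{t,T}$ is the number of species which occur in the second expedition but not in the first. In the \emph{classical} problem every draw is a singleton.

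Let $N_s$ be the number of observed draws containing $s$, and let $\phi_k$ be the number of species with $N_s=k$. The normalized risk and the minimax risk are
\[
\cR_B(\hat S):=\sup_{\mu\prec B}\frac{\IE|\hat S-S_{t,T}|^2}{r^2t^2},\qquad \cR_B^*:=\inf_{\hat S}\cR_B(\hat S),
\]
where the infimum is over all estimators. Throughout, $t\ge3$ and
\[
w:=1+r,\qquad \gamma:=\frac{r-1}{r+1}=1-\frac2w,\qquad \ell:=\log t,\qquad L:=\log\frac{t}{\log t}\in[\ell/2,\ell].
\]
The constants in $\lesssim$, $\gtrsim$, $\asymp$ and those called $C$ are universal unless we say otherwise.

\subsection{Previous Work and Our Contribution}

Table \ref{tab} compares our results with earlier ones in two representative regimes.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
&Earlier lower bound&Earlier upper bound&This paper\\
\midrule
fixed $r>1$&$t^{-\frac2{1+r}}\ell^{-4}$ \cite{PW}&$t^{-\frac2{1+r}}\ell^{-2+\frac1{1+r}}$ \cite{E}&$\asymp t^{-\frac2{1+r}}\ell^{-3+\frac2{1+r}}$\\[3pt]
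$r\sim c\log t$&$e^{-C/c}$ \cite{OSW}&$\min\{1,c^2\}e^{-2/c}$ \cite{E}&$\to\cE(1/c)^2$\\
\bottomrule
\end{tabular}
\caption{Bounds on $\cR_1^*$. Constants in the first row depend on $r$. The function $\cE$ is defined in Section \ref{sec:horizon} and satisfies $\cE(1/c)^2\asymp\min\{1,c^3\}e^{-2/c}$.}
\label{tab}
\end{table}

\subsubsection{Intermediate Future}

The estimator of Good and Toulmin \cite{GT} is rate optimal for $r\le1$. For $r>1$, Efron and Thisted \cite{ET} proposed a damped version. Orlitsky, Suresh and Wu \cite{OSW} proved the first guarantees for such estimators and showed that prediction is possible up to $r$ of order $\log t$ and no further. Polyanskiy and Wu \cite{PW} found the exponent of $t$: for fixed $r>1$ the risk is $t^{-2/(1+r)}$ within factors $\ell^{\pm4}$.\footnote{The exponent $-4$ in the lower bound is the reading, proposed in \cite{E}, of a printed $-2$. Corollaries \ref{cor:fixed} and \ref{cor:size} show that $-2$ cannot hold for the mean squared error.}

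The closest work to ours is that of Eriksson \cite{E}. It introduces a linear estimator $\hat S^{(H^*)}$, proves it optimal within a constant \emph{among linear estimators}, and bounds its risk under the hypothesis $\gamma\log t\ge4\log\log t$ \cite[Corollary 22, Theorem 23]{E}. For fixed $r$ the bound is the one in Table \ref{tab}.

Theorem \ref{thm:main} gives matching upper and lower bounds with no hypothesis on $r$. For fixed $r$ it gains a factor $\ell^{r/(1+r)}$ over \cite{E}. It shows that $\hat S^{(H^*)}$ is optimal within a universal constant \emph{among all estimators}, and that an explicit estimator is too. It also describes the transition out of the parametric regime, which has three stages.

\subsubsection{The Prediction Horizon}

For $r\sim c\log t$, the bounds of \cite{OSW,E} locate the logarithm of the risk up to a constant factor when $c$ is small. Theorem \ref{thm:sharp} gives the limit of the risk for every $c$. More generally it gives the risk up to a factor $1+o(1)$ whenever $r\to\infty$. An earlier example of a sharp minimax constant coming from approximation theory is due to Cai and Low \cite{CL}. At the opposite end of the range, the sharp constant for the missing mass was recently found by Yi and You \cite{YY}.

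\subsubsection{Methods}

The bounds in \cite{PW,E} use convex duality and maximum principles for Laplace transforms, an approach which goes back to population recovery \cite{PSW}. We use the variable $y=\sqrt x$, where $x$ is the expected count of a species. In this variable the problem resembles Gaussian deconvolution, and our estimator is a corrected version of the spectral cut-off which is standard there \cite{CH,BC}. Its variance is computed with Bargmann's integral formula \cite{Bar}. The lower bounds use Le Cam's method with two mixture priors, as in \cite{WY,PW}, and oscillating priors built from orthogonal polynomials already appear in \cite{VV,PW}. The gain comes from keeping the total variation constraint on the prior intact and from adapting both constructions to the turning point of the Hermite functions.

\subsection{Structure}

Section \ref{sec:linear} relates linear estimators to entire functions. Section \ref{sec:inter} gives the estimator and the minimax rate, and Section \ref{sec:horizon} gives the sharp constant. The main text contains sketches, and the appendix contains the full proofs.

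\section{Linear Estimators and Entire Functions}\label{sec:linear}

A \textbf{linear} estimator has the form $\hat S^{(H)}=\sum_{k\ge1}H_k\phi_k$. Put $p_k(x):=e^{-x}x^k/k!$ and
\[
h(x):=\int_1^we^{-sx}ds,\qquad A_H(x):=\sum_{k\ge0}\frac{H_{k+1}}{k+1}p_k(x),\qquad V_H(x):=\sum_{k\ge0}\frac{H_{k+1}^2}{k+1}p_k(x).
\]
The functional studied in \cite{E} is
\[
G(H):=t^2\sup_{0\le x\le t}|h(x)-A_H(x)|^2+t\sup_{0\le x\le t}\big(h(x)+V_H(x)\big).
\]
By \cite[Theorems 19 and 21]{E} it has a minimizer $H^*$, and
\begin{equation}\label{eq:G}
\cR_B(\hat S^{(H)})\le B^2G(H)/(rt)^2.
\end{equation}
All our upper bounds are proved by bounding $G$, so they apply to $H^*$.

The function to be approximated is
\[
g(y):=h(y^2)=\int_0^\infty\hat g(\lambda)\cos(2\lambda y)\,d\lambda,\qquad \hat g(\lambda):=\frac2{\sqrt\pi}\int_1^ws^{-1/2}e^{-\lambda^2/s}ds.
\]
We say that $F$ has \textbf{type} $\sigma$ if it is entire of exponential type at most $\sigma$, and we write $\|F\|_\infty$ for its supremum norm on $\IR$. An even entire function $F$ which is real on $\IR$ defines a linear estimator $H^F$ through
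\[
e^zF(\sqrt z)=\sum_{k\ge0}c_k\frac{z^k}{k!},\qquad H^F_{k+1}:=(k+1)c_k.
\]
Then $A_{H^F}(y^2)=F(y)$. The variance is governed by the growth of $F$ off the real axis. Let
\[
\Phi_F(\xi+i\tau):=e^{-2\tau^2}F(\xi+i\tau),\qquad
\|F\|_*^2:=\sup_{R\ge0}\,(1+R)^3\int_{-\pi/2}^{\pi/2}|\Phi_F(Re^{i\vartheta})|^2d\vartheta .
\]

\begin{prop}\label{prop:var}
For every such $F$,
\[
G(H^F)\le t^2\|g-F\|_\infty^2+t\big(r+C\|F\|_*^2\big).
\]
\end{prop}

\section{Intermediate Future}\label{sec:inter}

\subsection{Constructing the Estimator}

Let $r>1$ and $a\ge2$. Define
\begin{equation}\label{eq:kappa}
\delta:=\frac1{\max\{1,\gamma a\}},\qquad \kappa(a):=\min\Big\{a^2,\frac a\gamma,\frac1{\gamma^3}\Big\}=\min\{a^2\delta,a^3\delta^3\}.
\end{equation}
Since $1/a\le\delta\le1$, we have $1\le(a\delta)^2\le\kappa(a)\le\gamma^{-3}$.

The plain spectral cut-off is $g_a(y):=\int_0^a\hat g(\lambda)\cos(2\lambda y)d\lambda$. We correct it as follows. Put $q_0(\lambda):=\hat g(\lambda)e^{\lambda^2/2}$, and let $q$ be the even function given for $\lambda\ge0$ by
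\[
q(\lambda):=\begin{cases}q_0(\lambda)&\text{if }\lambda\le a,\\ -\delta^{-1}\int_0^aq_0&\text{if }a<\lambda\le a+\delta\text{ and }\gamma a>1,\\ 0&\text{otherwise.}\end{cases}
\]
Set $F_a(y):=\int_0^\infty q(\lambda)e^{-\lambda^2/2}\cos(2\lambda y)d\lambda$. The corresponding coefficients are
\begin{equation}\label{eq:explicit}
H_{k+1}=(k+1)\sum_{j=0}^k\binom kj\frac{(-4)^jj!}{(2j)!}\int_0^\infty\lambda^{2j}q(\lambda)e^{-\lambda^2/2}d\lambda .
\end{equation}
When $\gamma a>1$ the correction makes $\int q=0$. This suppresses a peak in the variance caused by species with expected count near $a^2/4$.

\begin{prop}\label{prop:cut}
For $r>1$ and $a\ge2$,
\[
\|F_a-g_a\|_\infty\lesssim\delta\,\hat g(a),\qquad \|F_a\|_*^2\lesssim1+\kappa(a)\,\hat g(a)^2e^{a^2}.
\]
\end{prop}

\subsection{Minimax Optimality}

Define $\rho(r,t):=1/(rt)$ for $r\le1$, and for $r>1$ define
\[
\rho(r,t):=\frac1{rt}+\min\Big\{\ell,\frac{\sqrt\ell}\gamma,\frac1{\gamma^3}\Big\}\,\min\Big\{1,\frac r\ell\Big\}^3\Big(\frac\ell t\Big)^{\frac2{1+r}}.
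\]

\begin{thm}\label{thm:main}
For all $r>0$, $t\ge3$ and $B\ge1$,
\[
\cR_B^*\asymp\cR_B(\hat S^{(H^*)})\asymp B^2\rho(r,t).
\]
For $r>1$ the estimator \eqref{eq:explicit} with $a^2=L+3$ also attains this rate. The lower bound remains true if every draw has exactly $B$ elements, and in particular in the classical problem.
\end{thm}

\begin{sketch}
Take $r$ fixed. Cutting off at frequency $a$ gives a bias of order $a^{-3}e^{-a^2/w}$ and a normalized variance of order $a^{-4}e^{\gamma a^2}/t$. These balance when $a^2e^{a^2}\asymp t$. Conversely, a perturbation of the prior which has no frequencies below $a$ changes the law of the data by $O(ta^{-2}e^{-a^2})$ in squared Hellinger distance, so it cannot be detected reliably at the same value of $a$. Near $r=1$ the two priors must also share a component concentrated around $x=a^2/4$. The width of this component produces the factor $\kappa(a)$.
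\end{sketch}

We record two special cases.

\begin{cor}\label{cor:fixed}
For fixed $r>1$, with constants depending only on $r$,
\[
\cR_B^*\asymp B^2\,t^{-\frac2{1+r}}(\log t)^{-3+\frac2{1+r}}.
\]
\end{cor}

\begin{cor}\label{cor:elbow}
For $1<r\le2$,
\[
\cR_B^*\asymp\frac{B^2}t+\frac{B^2}t\Big(\frac t\ell\Big)^\gamma\times\begin{cases}\ell^{-1}&\text{if }\gamma\le\ell^{-1/2},\\ \ell^{-3/2}\gamma^{-1}&\text{if }\ell^{-1/2}\le\gamma\le\ell^{-1/4},\\ \ell^{-2}\gamma^{-3}&\text{if }\gamma\ge\ell^{-1/4}.\end{cases}
\]
For any $r=r(t)$ with $t\to\infty$, the parametric rate $\cR^*_B\lesssim B^2/(rt)$ holds if and only if
\[
r\le1+\frac{2\log\log t+O(1)}{\log t}.
\]
\end{cor}

The displayed rates follow by substitution. For the last claim, $rt\rho\to\infty$ when $\gamma\ge\ell^{-1/2}$, while $rt\rho\asymp1+t^\gamma/\ell$ when $0<\gamma\le\ell^{-1/2}$.

\section{The Prediction Horizon}\label{sec:horizon}

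\subsection{The Sharp Constant}

Let $f(y):=(1-e^{-y^2})/y^2$. For $u\ge0$ define
\[
\cE(u):=\inf\{\|f-F\|_\infty:F\text{ has type }2\sqrt u\}.
\]

\begin{prop}\label{prop:E}
The function $\cE$ is positive, continuous and non-increasing. It satisfies $\cE(0)=\frac12$ and
\[
\cE(u)\sim\frac{u^{-3/2}e^{-u}}{2\sqrt\pi}\qquad(u\to\infty).
\]
\end{prop}

\begin{thm}\label{thm:sharp}
As $\min\{r,t\}\to\infty$, uniformly in $B$,
\[
\cR_B^*\sim\cR_B(\hat S^{(H^*)})\sim B^2\,\cE\Big(\frac{\log t-\log\log t}{1+r}\Big)^2.
\]
The same holds in the classical problem, with $B=1$.
\end{thm}

\begin{sketch}
When $r$ is large, shifting $a^2$ by a constant changes the variance by a constant factor but hardly changes the bias. The problem therefore becomes one of best approximation. A near-best approximant is tapered to control its variance. The dual extremal measure, tapered in the same way, supplies the two priors.
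\end{sketch}

Together with Proposition \ref{prop:E} this gives the following.

\begin{cor}
Let $r,t\to\infty$. Then
\[
\frac{\cR_B^*}{B^2}\sim\begin{cases}\dfrac1{4\pi}\Big(\dfrac r{\log t}\Big)^3\Big(\dfrac{\log t}t\Big)^{\frac2{1+r}}&\text{if }r/\log t\to0,\\[8pt] \cE(1/c)^2&\text{if }r/\log t\to c\in(0,\infty),\\[2pt] 1/4&\text{if }r/\log t\to\infty.\end{cases}
\]
\end{cor}

We have not determined the leading constant when $r$ stays bounded. In that range we obtain the risk only up to universal factors, which we have not tried to optimize.

\subsection{Fixed Sample Sizes}

Away from $r=1$ the Poisson sample sizes play no role.

\begin{cor}\label{cor:size}
Suppose that $n$ and $m$ are deterministic, that $r:=m/n\ge r_0>1$, and that the risk is normalized by $m^2$. Then the formulas for $\cR_B^*$ in Theorems \ref{thm:main} and \ref{thm:sharp} hold with $t=n$, the first one for all $n\ge n_0(r_0)$.
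\end{cor}

{\small
\begin{thebibliography}{99}
\bibitem{FCW} R. A. Fisher, A. S. Corbet and C. B. Williams. The relation between the number of species and the number of individuals in a random sample of an animal population. \emph{J. Anim. Ecol.} 12 (1943).
\bibitem{E} E. Eriksson. The unseen species problem revisited. arXiv:2602.08769 (2026).
\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{OSW} A. Orlitsky, A. T. Suresh and Y. Wu. Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA} 113 (2016).
\bibitem{GT} I. J. Good and G. H. Toulmin. The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43 (1956).
\bibitem{ET} B. Efron and R. Thisted. Estimating the number of unseen species: how many words did Shakespeare know? \emph{Biometrika} 63 (1976).
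\bibitem{CL} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39 (2011).
\bibitem{YY} J. Yi and L. You. Minimax missing-mass estimation beyond uniformity. arXiv:2612.09184 (2026).
\bibitem{PSW} Y. Polyanskiy, A. T. Suresh and Y. Wu. Sample complexity of population recovery. \emph{COLT} (2017).
\bibitem{CH} R. J. Carroll and P. Hall. Optimal rates of convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} 83 (1988).
\bibitem{BC} C. Butucea and F. Comte. Adaptive estimation of linear functionals in the convolution model and applications. \emph{Bernoulli} 15 (2009).
\bibitem{Bar} V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform, I. \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{WY} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47 (2019).
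\bibitem{VV} G. Valiant and P. Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. \emph{STOC} (2011).
\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press (1954).
\bibitem{Ach} N. I. Achieser. \emph{Theory of Approximation}. Ungar (1956).
\end{thebibliography}}

\appendix
\section{Proofs}

\subsection{General Facts}

For completeness we first give a short proof of \eqref{eq:G}. Let $x_s:=\IE N_s$, so that $x_s\le t$ and $\sum_sx_s\le Bt$. The error is a sum $\sum_sZ_s$ over species, where
\[
\IE Z_s=x_s(h-A_H)(x_s),\qquad \IE Z_s^2=x_s(h+V_H)(x_s).
\]
Each $Z_s$ is a function of the independent Poisson counts of the sets containing $s$. A given non-constant component of the Hoeffding decomposition therefore occurs in at most $B$ of the $Z_s$. Hence $\operatorname{Var}\sum_sZ_s\le B\sum_s\IE Z_s^2$, and \eqref{eq:G} follows.

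We use two further observations from \cite{E}. Let $\cR^*_{\rm cl}$ be the minimax risk in the classical problem. Replacing each species by $B$ species which always occur together gives $\cR_B^*\ge B^2\cR_{\rm cl}^*$, so lower bounds need only be proved for $\cR^*_{\rm cl}$. Also, for the uniform distribution on $M$ species, the conditional variance of $S_{t,T}$ given the data has mean $Me^{-wt/M}(1-e^{-rt/M})$. Letting $M\to\infty$ gives
\begin{equation}\label{eq:param}
\cR_{\rm cl}^*\ge1/(rt).
\end{equation}

If $F$ has type $\sigma$ and is bounded on $\IR$, then by \cite[Chapters 6 and 11]{Boas}
\begin{equation}\label{eq:PL}
|F(\xi+i\tau)|\le\|F\|_\infty e^{\sigma|\tau|},\qquad \|F'\|_\infty\le\sigma\|F\|_\infty .
\end{equation}

Finally, put $b(u):=(1+u)^{-3/2}e^{-u}$. For $r>1$ we have
\begin{equation}\label{eq:rho}
\rho(r,t)\asymp\frac1{rt}+\kappa(a)\,b(L/w)^2\qquad\text{whenever }a^2\asymp\ell .
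\end{equation}

\begin{lem}\label{lem:g}
Let $r\ge1$ and $J(\lambda):=\hat g(\lambda)e^{\lambda^2/w}$. On $[0,\infty)$ the function $J$ is decreasing, and
\[
J(\lambda)\asymp\frac{w^{3/2}}{w+\lambda^2},\qquad |J'|\lesssim J.
\]
For $a\ge1$ and $u:=a^2/w$,
\[
\hat g(a)\asymp\sqrt{w+a^2}\;b(u),\qquad \frac{\hat g(a)}a\lesssim\sqrt w\,b(u),\qquad \|g-g_a\|_\infty\lesssim w\,b(u).
\]
\end{lem}
\begin{proof}
The substitution $s=w/(1+\sigma)$ gives
\[
J(\lambda)=2\sqrt{w/\pi}\int_0^r(1+\sigma)^{-3/2}e^{-\sigma\lambda^2/w}d\sigma .
\]
This is decreasing, and for $r\ge1$ the integral is of order $(1+\lambda^2/w)^{-1}$. The two estimates for $\hat g(a)$ follow. Since $\sigma/w\le1$, and $2c\lambda e^{-c\lambda^2}\lesssim e^{-c\lambda^2/2}$ for $c\in[0,1]$, we get $|J'(\lambda)|\lesssim J(\lambda/\sqrt2)\asymp J(\lambda)$. Finally, monotonicity of $J$ gives
\[
\|g-g_a\|_\infty\le\int_a^\infty\hat g\le\hat g(a)\int_a^\infty e^{-(\lambda^2-a^2)/w}d\lambda\lesssim\hat g(a)\min\{w/a,\sqrt w\}.\qedhere
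\]
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $r\le1$ take the Good--Toulmin coefficients $H_k=-(-r)^k$. Then $A_H=h$ and $(h+V_H)(x)=\int_{1-r^2}^we^{-sx}ds\le2r$, so $G(H)\le2rt$.

For $r>1$ take $a^2=L+3$, so that $a\ge2$ and $e^{a^2}/t\asymp a^{-2}$. Write $b:=b(a^2/w)\asymp b(L/w)$ and $\kappa:=\kappa(a)$. Lemma \ref{lem:g}, Proposition \ref{prop:cut} and the inequality $(a\delta)^2\le\kappa$ give
\begin{align*}
\|g-F_a\|_\infty^2&\lesssim w^2b^2+\kappa\,\hat g(a)^2/a^2\lesssim\kappa w^2b^2,\\
\|F_a\|_*^2/t&\lesssim1/t+\kappa\,\hat g(a)^2/a^2\lesssim1/t+\kappa wb^2.
\end{align*}
Now apply Proposition \ref{prop:var}, \eqref{eq:G} and \eqref{eq:rho}.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:var}]
Since $h\le r$, it suffices to show that $V(x):=\sum_k(k+1)c_k^2p_k(x)\lesssim\|F\|_*^2$ for $x>0$. The monomials are orthogonal with respect to the weight $|z|^2e^{-|z|^2/x}$ on $\mathbb C$, and $z^k$ has squared norm $\pi x^{k+2}(k+1)!$. Applying this to $e^zF(\sqrt z)$ gives
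\[
V(x)=\frac1{\pi x^2}\int_{\mathbb C}|z|^2|F(\sqrt z)|^2e^{-|z-x|^2/x}\,d^2z .
\]
Write $z=ve^{2i\vartheta}$ with $|\vartheta|<\pi/2$. Then $|z-x|^2/x=(v-x)^2/x+4(\operatorname{Im}\sqrt z)^2$, so
\begin{align*}
V(x)&=\frac2{\pi x^2}\int_0^\infty v^3e^{-(v-x)^2/x}\int_{-\pi/2}^{\pi/2}|\Phi_F(\sqrt ve^{i\vartheta})|^2d\vartheta\,dv\\
&\le\frac{\|F\|_*^2}{x^2}\int_0^\infty\min\{v^3,v^{3/2}\}\,e^{-(v-x)^2/x}dv .
\end{align*}
Substitute $v=x+s\sqrt x$. The minimum is at most $x^{3/2}(1+|s|)^3$, as one sees from its first entry when $x\le1$ and from its second when $x\ge1$. The last integral is therefore $O(x^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Put $K:=q_0(a)=\hat g(a)e^{a^2/2}$ and $\Phi:=\Phi_{F_a}$. Completing the square gives
\begin{equation}\label{eq:gabor}
\Phi(\xi+i\tau)=\frac12\int_\IR q(\lambda)\,e^{-(\lambda-2\tau)^2/2}e^{-2i\lambda\xi}\,d\lambda .
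\end{equation}
We have $q_0=Je^{\gamma\lambda^2/2}$, so Lemma \ref{lem:g} gives $|q_0'|\lesssim(1+\gamma a)q_0\lesssim q_0/\delta$ on $[-a,a]$. On the half circle $\xi+i\tau=Re^{i\vartheta}$ we will use
\begin{equation}\label{eq:circle}
d\vartheta=|d\tau|/|\xi|=|d\xi|/|\tau| .
\end{equation}

\emph{Case $\gamma a\le1$.} Here $F_a=g_a$, $\delta=1$, $\kappa(a)=a^2$ and $w\le4$. Thus $(1+\lambda)q_0(\lambda)\asymp e^{\gamma\lambda^2/2}/(1+\lambda)$ for $\lambda\ge0$. The right side is log-convex, so its maximum on $[0,a]$ is at an endpoint. Hence $q_0(\lambda)\lesssim(1+aK)/(1+|\lambda|)$ on $[-a,a]$. Estimating \eqref{eq:gabor} directly, and again after one integration by parts, we get
\[
(1+|\xi|)|\Phi|\lesssim\int_{-a}^aq_0(\lambda)e^{-(\lambda-2\tau)^2/4}d\lambda+Ke^{-(a-2|\tau|)^2/2}\lesssim\frac{1+aK}{1+|\tau|}.
\]
The last step uses $1+|\tau|\le(1+|\lambda|)(1+|\lambda-2\tau|)$. For $R\ge1$, split the half circle according to whether $|\xi|\ge|\tau|$. By \eqref{eq:circle},
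\[
\int(1+|\xi|)^{-2}(1+|\tau|)^{-2}d\vartheta\lesssim(1+R)^{-3},
\]
and for $R\le1$ this is trivial. Hence $\|F_a\|_*^2\lesssim1+a^2K^2$.

\emph{Case $\gamma a>1$.} Here $\delta=1/(\gamma a)$. Let $\omega(\lambda):=e^{-||\lambda|-a|/(4\delta)}$. For $0\le\lambda\le a$,
\[
\frac{q_0(\lambda)}K\lesssim\frac{w+a^2}{w+\lambda^2}\,e^{-\gamma(a^2-\lambda^2)/2}\lesssim(1+a-\lambda)^2e^{-(a-\lambda)/(2\delta)}\lesssim\omega(\lambda).
\]
In particular $\int_0^aq_0\lesssim K\delta$, and so $\|F_a-g_a\|_\infty\lesssim K\delta e^{-a^2/2}=\delta\hat g(a)$.

It also follows that $|q|\lesssim K\omega$. The function $q$ has four jumps, each of size $O(K)$, and $|q'|\lesssim K\omega/\delta$ away from them. Because of the correction, the primitive $P(\lambda):=\int_0^\lambda q$ vanishes for $|\lambda|\ge a+\delta$. Thus $|P|\lesssim K\delta\omega$ on all of $\IR$.

Let $\Omega(\tau):=e^{-|2|\tau|-a|/4}$. We have
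\[
e^{-(\lambda-2\tau)^2/4}\lesssim e^{-|\lambda-2\tau|/8}\le\Omega(\tau)^{1/2}e^{||\lambda|-a|/8},
\]
and since $\delta\le1$ this gives $\int\omega(\lambda)e^{-(\lambda-2\tau)^2/4}d\lambda\lesssim\delta\,\Omega(\tau)^{1/2}$. Now estimate \eqref{eq:gabor} in three ways: directly, after integrating the factor $e^{-2i\lambda\xi}$ by parts, and after integrating $q=P'$ by parts. The result is
\begin{equation}\label{eq:three}
|\Phi|^2\lesssim K^2\,\Omega(\tau)\min\{\delta^2,\ \xi^{-2},\ \delta^4(1+|\xi|)^2\}.
\end{equation}

Let $I(R):=(1+R)^3\int|\Phi|^2d\vartheta$. For $R\le1$ we have $I(R)\lesssim K^2$. For $R\ge1$ we split the half circle as before and use \eqref{eq:circle}. The part where $|\xi|\ge|\tau|$ contributes $O(K^2\int\Omega)=O(K^2)$. The remaining part contributes at most a constant times
\[
K^2R^2\max_{|\tau|\ge R/\sqrt2}\Omega(\tau)\int_\IR\min\{\delta^2,\xi^{-2}\}d\xi\ \lesssim\ K^2\delta R^2\max_{|\tau|\ge R/\sqrt2}\Omega(\tau).
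\]
For $R\ge a$ the maximum is at most $e^{-(\sqrt2-1)R/4}$, so $I(R)\lesssim K^2$. For $R\le a$ we obtain $I(R)\lesssim a^2\delta K^2$.

There is a second bound for $R\le a$. The geometric mean of the first and third entries in \eqref{eq:three} gives $|\Phi|^2\lesssim K^2\delta^3\,\Omega(\tau)(1+|\xi|)$. By \eqref{eq:circle},
\begin{equation}\label{eq:Omega}
\int_{-\pi/2}^{\pi/2}\Omega(\tau)(1+|\xi|)\,d\vartheta\le\pi+\int_\IR\Omega\lesssim1 .
\end{equation}
Hence $I(R)\lesssim a^3\delta^3K^2$. By \eqref{eq:kappa} we conclude that $I(R)\lesssim\kappa(a)K^2$ for every $R$.
\end{proof}

\subsection{The Lower Bound}

For a finite signed measure $\nu$ on $\IR$, write $\|\nu\|$ for its total variation and $\nu_\pm$ for its positive and negative parts. For a probability measure $\pi_0$ on $\IR$ put
\[
\hat\nu(\lambda):=\int\cos(2\lambda y)\,d\nu,\quad m_k(\nu):=\int p_k(y^2)\,d\nu,\quad D(\nu,\pi_0):=\sum_{k\ge0}\frac{m_k(\nu)^2}{(k+1)m_k(\pi_0)} .
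\]
Note that $\int g\,d\nu=\int_0^\infty\hat g\hat\nu$. We state three lemmas, deduce the lower bound, and then prove them.

\begin{lem}\label{lem:lecam}
If $r\ge1$, $\|\nu\|\lesssim1$ and $D(\nu,\pi_0)\lesssim1/t$, then $\cR^*_{\rm cl}\gtrsim r^{-2}(\int g\,d\nu)^2$.
\end{lem}

\begin{lem}\label{lem:gap}
Let $a\ge1$. If $\|\nu\|\le1$, $\hat\nu=0$ on $[-a,a]$, and $\pi_0$ is the centered Cauchy distribution with scale $a$, then $D(\nu,\pi_0)\lesssim a^{-2}e^{-a^2}$.
\end{lem}

\begin{lem}\label{lem:local}
Let $r>1$ and $a\ge2$. There are $\nu$ and $\pi_0$ with
\[
\|\nu\|\lesssim1,\qquad D(\nu,\pi_0)\lesssim e^{-a^2}\delta^2/\kappa(a),\qquad \int g\,d\nu\gtrsim\delta\,\hat g(a).
\]
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
By \eqref{eq:param} we may assume that $r>1$, and only the second term of \eqref{eq:rho} needs to be considered.

\emph{Case $r\ge2$.} Here $\kappa\asymp1$. Take $a^2=L+w$, $\eta:=w/a$ and
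\[
\nu(dy):=\cos\big(2(a+\eta)y\big)\frac{\sin^2(\eta y)}{\pi\eta y^2}\,dy .
\]
Then $\|\nu\|\le1$, and on $[0,\infty)$ the graph of $\hat\nu$ is a triangle of height $\frac12$ with base $[a,a+2\eta]$. Lemma \ref{lem:gap} gives $D\lesssim e^{-L}/L\lesssim1/t$. Since $(a+2\eta)^2/w\le L/w+9$, Lemma \ref{lem:g} gives
\[
\int g\,d\nu\ge\tfrac12\eta\,\hat g(a+2\eta)\gtrsim w\,b(L/w).
\]
Lemma \ref{lem:lecam} completes this case.

\emph{Case $1<r<2$.} If $t\le8e^4$ then \eqref{eq:param} suffices, so assume that $t>8e^4$. The quantity $\kappa(a)/\delta^2=\min\{a^2/\delta,a^3\delta\}$ is continuous in $a$ and lies in $[a^2,a^3]$. We can therefore choose $a\ge2$ with
\[
e^{a^2}\kappa(a)/\delta^2=t,
\]
and then $a^2\asymp\ell$. Write $\kappa:=\kappa(a)$ and recall that $2/w=1-\gamma$. Lemmas \ref{lem:lecam}, \ref{lem:local} and \ref{lem:g} give
\[
\cR^*_{\rm cl}\gtrsim\frac{\delta^2}{a^4}e^{-(1-\gamma)a^2}=\frac{\kappa}{a^6}\Big(\frac{a^2}t\Big)^{1-\gamma}\Big(\frac{(a\delta)^2}\kappa\Big)^\gamma .
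\]
The last factor is at least $\gamma^{3\gamma}\ge e^{-3/e}$. What remains has order $\kappa\,b(L/w)^2$.
\end{proof}

\subsubsection{Poisson Priors}

We use Le Cam's method in the following form. Suppose that under two priors the laws of the data are within total variation distance $\eta\le1/3$, and that $P_\pm(|S_{t,T}-\theta_\pm|>\zeta)\le\eta$ for some numbers $\theta_\pm$ and $\zeta$. The two experiments can then be coupled so that, with probability at least $1-3\eta$, the data agree and the targets differ by at least $|\theta_+-\theta_-|-2\zeta$. Averaging the two squared errors gives
\begin{equation}\label{eq:LC}
(rt)^2\,\cR^*_{\rm cl}\ge\tfrac14(1-3\eta)\big(|\theta_+-\theta_-|-2\zeta\big)_+^2 .
\end{equation}

Given a finite measure $\pi$ on $\IR$ and $t_1>0$, let $(y_s)$ be a Poisson process with mean measure $t_1y^{-2}\pi(dy)$. Put $x_s:=y_s^2$ and $\Lambda:=\sum_sx_s$, so that $\IE\Lambda=t_1\|\pi\|$. Given the process, let $N_s\sim\Po(x_s)$ and $N_s'\sim\Po(rx_s)$ be independent. Let $\boldsymbol\phi=(\phi_k)_{k\ge1}$ be the profile of the $N_s$, and let $U:=\#\{s:N_s=0<N_s'\}$. By the marking theorem the $\phi_k$ are independent, and
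\[
\phi_{k+1}\sim\Po\Big(\frac{t_1m_k(\pi)}{k+1}\Big),\qquad U\sim\Po\Big(t_1\int g\,d\pi\Big).
\]
The Hellinger affinity of Poisson laws shows that two vectors of independent Poisson variables, with means $\alpha_k$ and $\beta_k$, satisfy $d_{\rm TV}^2\le\sum_k(\sqrt{\alpha_k}-\sqrt{\beta_k})^2$. Therefore, if $\pi_+-\pi_-=\alpha\nu$ and $\pi_\pm\ge\epsilon\pi_0$, the two profiles satisfy
\begin{equation}\label{eq:TV}
d_{\rm TV}(\boldsymbol\phi_+,\boldsymbol\phi_-)^2\le t_1\alpha^2D(\nu,\pi_0)/\epsilon .
\end{equation}

We make two conventions. First, before the construction we move the mass of $\pi_\pm$ in $(-y_0,y_0)$ to $y_0$, which makes the number of species finite. As $y_0\to0$, the sequence $(m_k)_k$ converges in $\ell^1$ and $\int g\,d\pi_\pm$ converges. The effect on our estimates is thus arbitrarily small, and we suppress it. Second, species receive independent uniform labels from a finite set so large that collisions have negligible probability. Given $\boldsymbol\phi$, the labelled and randomly ordered sample with counts $N_s$ then has a law which does not depend on $\pi$.

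\begin{proof}[Proof of Lemma \ref{lem:lecam}]
After scaling $\nu$ by a constant we may assume that $\|\nu\|\le1$ and $D\le1/t$. Take $t_1=t$ and $\pi_\pm:=\epsilon(\nu_\pm+\pi_0)$, where $\epsilon$ is a small universal constant. By \eqref{eq:TV} the profiles are within distance $\sqrt\epsilon$.

By Markov's inequality, the event $\Lambda\le\sqrt\epsilon\,t$ has probability at least $1-2\sqrt\epsilon$. On this event let $\mu$ give mass $x_s/t$ to species $s$, and give the remaining mass to one extra species with a fixed label. Off the event let $\mu$ be concentrated on the extra species.

On the event, the data consist of the counts $N_s$ and the count $Y\sim\Po(t-\Lambda)$ of the extra species. Let $N:=\sum_sN_s$. Given $(x_s)$ and $(N_s)$, the law of $Y$ is within total variation distance $|N-\Lambda|/\sqrt{t-\Lambda}$ of $\Po((t-N)_+)$. Given $(x_s)$, this bound has mean at most $\sqrt{\Lambda/(t-\Lambda)}\lesssim\epsilon^{1/4}$. So, up to an error $O(\epsilon^{1/4})$, the data can be simulated from $\boldsymbol\phi$ by a mechanism common to both priors. For small $\epsilon$, the two laws of the data are within distance $1/6$.

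On the same event $|S_{t,T}-U|\le1$. The means $\theta_\pm$ of $U$ differ by $d:=\epsilon t|\int g\,d\nu|$, and its variance is at most $2\epsilon rt$. If $d\ge C\sqrt{rt}$, Chebyshev's inequality shows that \eqref{eq:LC} applies with $\eta=1/6$ and $\zeta=d/4$. It gives $(rt)^2\cR^*_{\rm cl}\ge d^2/32$. If $d<C\sqrt{rt}$, the claim follows from \eqref{eq:param}.
\end{proof}

\subsubsection{Hermite Estimates}

Let
\[
\psi_j(\lambda):=(-1)^j(2^jj!\sqrt\pi)^{-1/2}e^{\lambda^2/2}\frac{d^j}{d\lambda^j}e^{-\lambda^2}
\]
be the Hermite functions. They are orthonormal in $L^2(\IR)$, and the operator $\cO:=-d^2/d\lambda^2+\lambda^2$ satisfies $\cO\psi_j=(2j+1)\psi_j$. Differentiating the identity $\int e^{-y^2+2i\lambda y}dy=\sqrt\pi e^{-\lambda^2}$ a total of $2k$ times gives
\[
\int_\IR p_k(y^2)e^{2i\lambda y}dy=(-1)^k\pi^{3/4}\Big(4^{-k}\binom{2k}k\Big)^{1/2}e^{-\lambda^2/2}\psi_{2k}(\lambda).
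\]
Fourier inversion and the inequality $4^{-k}\binom{2k}k\le(k+1)^{-1/2}$ now yield
\begin{equation}\label{eq:mk}
m_k(\nu)^2\le(k+1)^{-1/2}\langle Q,\psi_{2k}\rangle^2,\qquad Q(\lambda):=\hat\nu(\lambda)e^{-\lambda^2/2}.
\end{equation}

\begin{lem}\label{lem:hermite}
If $Q\in L^2(\IR)$ vanishes on $(-a/2,a/2)$, then
\[
\sum_{k\ge0}\Big(1+\frac{a^2}{k+1}\Big)^2\langle Q,\psi_{2k}\rangle^2\lesssim\|Q\|_2^2 .
\]
\end{lem}
\begin{proof}
For a real finite combination $v$ of Hermite functions, integration by parts gives
\[
\|\cO v\|_2^2=\|v''\|_2^2+\|\lambda^2v\|_2^2+2\|\lambda v'\|_2^2-2\|v\|_2^2 .
\]
As $\|v\|_2\le\|\cO v\|_2$, it follows that $\|\lambda^2v\|_2^2\le3\|\cO v\|_2^2$. Let $\alpha_k:=\langle Q,\psi_{2k}\rangle$ and $v:=\sum_{k\le k_0}\alpha_k(4k+1)^{-2}\psi_{2k}$. Then
\[
\|\cO v\|_2^2=\langle Q,v\rangle\le4a^{-2}\|Q\|_2\|\lambda^2v\|_2\lesssim a^{-2}\|Q\|_2\|\cO v\|_2 .
\]
Letting $k_0\to\infty$ gives $\sum_k\alpha_k^2(4k+1)^{-2}\lesssim a^{-4}\|Q\|_2^2$. Combine this with Bessel's inequality.
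\end{proof}

In the next two proofs we regard $p_k$ as the density of a Gamma distribution with mean and variance $k+1$.

\begin{proof}[Proof of Lemma \ref{lem:gap}]
By Jensen's inequality,
\[
m_k(\pi_0)=\int_0^\infty\frac{a\,p_k(x)}{\pi\sqrt x\,(a^2+x)}dx\ge\frac a{\pi\sqrt{k+1}\,(a^2+k+1)} .
\]
By \eqref{eq:mk} and Lemma \ref{lem:hermite},
\[
D\le\frac\pi a\sum_k\Big(1+\frac{a^2}{k+1}\Big)\langle Q,\psi_{2k}\rangle^2\lesssim\frac{\|Q\|_2^2}a\le\frac2a\int_a^\infty e^{-\lambda^2}d\lambda\le a^{-2}e^{-a^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Let $\nu$ have the even Schwartz density $\varphi$ determined by
\[
\hat\nu(\lambda):=e^{(\lambda^2-a^2)/2}\,\chi\big((a-|\lambda|)/\delta\big).
\]
This is supported in $a-\delta\le|\lambda|\le a$, and $a-\delta\ge a/2$. Since $1/\delta\le a$, we have $|\hat\nu|+|\hat\nu'|/a\lesssim e^{-a(a-|\lambda|)/2}$ on the support. The Cauchy--Schwarz inequality and Plancherel's theorem give
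\[
\|\nu\|\lesssim a^{1/2}\|\varphi\|_2+a^{-1/2}\|y\varphi\|_2\lesssim a^{1/2}\|\hat\nu\|_2+a^{-1/2}\|\hat\nu'\|_2\lesssim1 .
\]
Since $J$ is decreasing and $\gamma a\delta\le1$, we have $q_0\ge q_0(a)/e$ on $[a-\delta,a]$. Hence
\[
\int g\,d\nu=e^{-a^2/2}\int_0^aq_0(\lambda)\chi\big((a-\lambda)/\delta\big)d\lambda\gtrsim\delta\,\hat g(a).
\]

Put $\Delta:=\max\{\delta^{-2},a\}$. Let $\pi_0$ be the law of $\sqrt X$, where $X>0$ has density proportional to $\Delta/(\Delta^2+(x-a^2/4)^2)$. Apply Jensen's inequality in the variable $(x-a^2/4)^2$. Since $\Delta\ge a$, it gives
\[
m_k(\pi_0)\ge\frac{\Delta/\pi}{\Delta^2+(k+1-a^2/4)^2+k+1}\gtrsim\frac\Delta{\Delta^2+(4k+1-a^2)^2}.
\]
Here $Q=e^{-a^2/2}\chi((a-|\lambda|)/\delta)$. Let $\tilde Q:=(\cO-a^2)Q$. Both functions vanish on $(-a/2,a/2)$, and
\begin{gather*}
\langle\tilde Q,\psi_{2k}\rangle=(4k+1-a^2)\langle Q,\psi_{2k}\rangle,\qquad \|Q\|_2^2\lesssim\delta e^{-a^2},\\
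\|\tilde Q\|_2^2\lesssim(\delta^{-2}+a\delta)^2\delta e^{-a^2}\lesssim\Delta^2\delta e^{-a^2}.
\end{gather*}
We have $(k+1)^{-3/2}\le a^{-3}(1+a^2/(k+1))^2$. So \eqref{eq:mk} and Lemma \ref{lem:hermite}, applied to $Q$ and to $\tilde Q$, give
\[
D\lesssim\frac1\Delta\sum_k\frac{\Delta^2\langle Q,\psi_{2k}\rangle^2+\langle\tilde Q,\psi_{2k}\rangle^2}{(k+1)^{3/2}}\lesssim\frac{\Delta\delta}{a^3}e^{-a^2}=\frac{\delta^2}{\kappa(a)}e^{-a^2}.\qedhere
\]
\end{proof}

\subsection{The Prediction Horizon}

The next lemma is due to Bernstein; see \cite{Ach}. We include a proof.

\begin{lem}\label{lem:bernstein}
For $c,\sigma>0$, the uniform distance from $1/(c^2+y^2)$ to the functions of type $\sigma$ is $e^{-\sigma c}/(2c^2)$.
\end{lem}
\begin{proof}
Define $\theta$ by $e^{i\theta(y)}=e^{i\sigma y}(c+iy)/(c-iy)$. Comparing the poles at $\pm ic$ shows that
\[
\frac1{c^2+y^2}-\frac{e^{-\sigma c}}{2c^2}\cos\theta(y)
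\]
has type $\sigma$. It therefore suffices to prove that $\|\cos\theta-F\|_\infty\ge1$ for every bounded $F$ of type $\sigma$.

Let $p(y):=c/(\pi(c^2+y^2))$. By \eqref{eq:PL} and Cauchy's theorem in a half-plane, $\int pe^{ij\theta}F=0$ for every integer $j\ne0$. This applies in particular to $F=1$. For $0<s<1$ put $\varphi:=p\sum_{j\text{ odd}}s^{|j|}e^{ij\theta}$. Positivity of the Poisson kernel at $\theta$ and at $\theta+\pi$ gives $|\varphi|\le p\sum_{j\text{ even}}s^{|j|}e^{ij\theta}$, so $\|\varphi\|_1\le1$. Also $\int\varphi\,(\cos\theta-F)=s$. Let $s\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
Monotonicity is clear. Dilating an approximant shows that
\[
|\cE(u)-\cE(u')|\le\big\|f-f\big(\sqrt{u/u'}\,\cdot\big)\big\|_\infty ,
\]
so $\cE$ is continuous on $(0,\infty)$. The constant approximant $\frac12$ gives $\cE\le\frac12$. If $F$ has type $2\sqrt u$ and $\|f-F\|_\infty\le1$, then $\|F'\|_\infty\le4\sqrt u$ by \eqref{eq:PL}. Comparing the points $0$ and $u^{-1/4}$ gives $2\cE(u)\ge1-\sqrt u-4u^{1/4}$. Thus $\cE$ is continuous at $0$, and $\cE(0)=\frac12$.

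As for $g$, we have $f(y)=\int_0^\infty\hat f(\lambda)\cos(2\lambda y)d\lambda$, where
\[
\hat f(\lambda)=\frac{2e^{-\lambda^2}}{\sqrt\pi}\int_0^\infty(1+\sigma)^{-3/2}e^{-\sigma\lambda^2}d\sigma\sim\frac{2e^{-\lambda^2}}{\sqrt\pi\,\lambda^2}\qquad(\lambda\to\infty).
\]
Let $c:=\sqrt u\to\infty$. For $s\ge0$, the ratio $\hat f(c+s/(2c))/\hat f(c)$ is at most $e^{-s}$ and converges to $e^{-s}$. By dominated convergence,
\[
\int_c^\infty\big|\hat f(\lambda)-\hat f(c)e^{-2c(\lambda-c)}\big|\,d\lambda=o\big(\hat f(c)/c\big).
\]
Now $\int_0^\infty e^{-2c\lambda}\cos(2\lambda y)d\lambda=c/(2(c^2+y^2))$. So, up to a function of type $2c$ and a uniform error $o(\hat f(c)/c)$, the function $f$ equals $\hat f(c)e^{2c^2}c/(2(c^2+y^2))$. Lemma \ref{lem:bernstein} gives $\cE(u)\sim\hat f(c)/(4c)$, which is the stated asymptotic. Positivity follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
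All limits are taken as $\min\{r,t\}\to\infty$. By Proposition \ref{prop:E}, $\log(\cE/b)$ is continuous on $[0,\infty)$ and has a finite limit at infinity. Hence $\cE\asymp b$, and $\log\cE$ is uniformly continuous.

Let $E(a)$ be the uniform distance from $g$ to the functions of type $2a$, and put $E:=w\,\cE(L/w)$. Since $g(y)=wf(\sqrt wy)-f(y)$, we have $|E(a)-w\cE(a^2/w)|\le\cE(a^2)\le\cE(a^2/w)$. Together with Lemma \ref{lem:g}, this shows that whenever $a^2=L+O(1)$,
\begin{equation}\label{eq:Eprops}
E(a)\sim E,\qquad \|g-g_a\|_\infty\lesssim E,\qquad \hat g(a)/a=o(E),\qquad E=wt^{-o(1)}.
\end{equation}

Both halves of the proof use the taper
\[
\Psi(y):=\Big(1+\frac{4y^2}{a^2}\Big)\Big(\frac{\sin(3y/a)}{3y/a}\Big)^4 .
\]
It is even, has type $12/a$ and vanishes at $\pm ia/2$. On $\IR$ it satisfies $0\le\Psi\le1$, because $(\sin x/x)^2\le1/(1+x^2/3)$. It also satisfies $\Psi\lesssim a^2/y^2$ and $1-\Psi\lesssim|y|/a$ there. Since $\hat g$ is decreasing, the second mean value theorem gives $|g(y)-g_a(y)|\le\hat g(a)/|y|$. Hence
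\begin{equation}\label{eq:taper}
\|(1-\Psi)(g-g_a)\|_\infty\lesssim\hat g(a)/a=o(E).
\end{equation}

\emph{Upper bound.} Fix $M>0$ and take $a^2=L-M$. Eventually $\delta\le2/a$ and $\kappa(a)\le8$. Proposition \ref{prop:cut} and \eqref{eq:Eprops} give
\[
\|F_a-g_a\|_\infty=o(E),\qquad \|F_a\|_*^2\lesssim1+E^2a^2e^{a^2}.
\]
Choose $F$ of type $2a$ with $\|g-F\|_\infty\le(1+o(1))E$. By symmetrizing we may take $F$ even and real on $\IR$. Put $W:=\Psi\cdot(F-F_a)$ and $\tilde F:=F_a+W$. Then
\[
g-\tilde F=(1-\Psi)(g-F_a)+\Psi\,(g-F),
\]
so \eqref{eq:taper} gives $\|g-\tilde F\|_\infty\le(1+o(1))E$.

The function $F-F_a$ has type $2a+4/a$ and is $O(E)$ on $\IR$. For $y=\xi+i\tau$ with $|y|=R$, \eqref{eq:PL} and the formula for $\Psi$ give
\begin{align*}
e^{-2\tau^2}|F(y)-F_a(y)|&\lesssim Ee^{a^2/2}e^{-(2|\tau|-a)^2/2}e^{4|\tau|/a},\\
|\Psi(y)|&\lesssim a^{-1}\big(|\xi|+\big|2|\tau|-a\big|\big)(1+R/a)^{-3}e^{12|\tau|/a}.
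\end{align*}
Since $|\tau|/a\le1+|2|\tau|-a|$, the Gaussian factor absorbs the other factors involving $\tau$. Using $(1+|\xi|)/a\le1+R/a$, we obtain
\[
|\Phi_W|^2\lesssim E^2e^{a^2}\,\Omega(\tau)\frac{(1+|\xi|)^2}{a^2(1+R/a)^6}\le E^2a^2e^{a^2}\,\frac{\Omega(\tau)(1+|\xi|)}{(1+R)^3}.
\]
By \eqref{eq:Omega}, $\|W\|_*^2\lesssim E^2a^2e^{a^2}$. Now $\|\cdot\|_*$ is a norm, $a^2e^{a^2}\le e^{-M}t$, and $r/t=o(E^2)$. Proposition \ref{prop:var} therefore yields
\[
G(H^*)\le G(H^{\tilde F})\le\big(1+Ce^{-M}+o(1)\big)t^2E^2 .
\]
Since $M$ is arbitrary and $E/r\sim\cE(L/w)$, the upper bound follows from \eqref{eq:G}.

\emph{Lower bound.} Fix $M>0$ and $\epsilon\in(0,1)$. Take $a^2=L+M$ and $a_1:=a+6/a$, so that $a_1^2=L+O(1)$. By the Hahn--Banach theorem in $C_0(\IR)$, there is a signed measure $\nu_1$ with $\|\nu_1\|=1$ and $\int g\,d\nu_1\ge E(a_1)$ which annihilates every function of type $2a_1$ in $C_0(\IR)$.

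Put $\nu:=\Psi\nu_1$. Then $\|\nu\|\le1$, and $\nu$ annihilates every bounded function of type $2a$. In particular $\hat\nu=0$ on $[-a,a]$, and $\|\nu_\pm\|=\|\nu\|/2$. Both $\nu$ and $\nu_1$ annihilate $g_a$, so \eqref{eq:taper} gives
\[
\int g\,d\nu=\int g\,d\nu_1-\int(1-\Psi)(g-g_a)\,d\nu_1\ge(1-o(1))E .
\]
Let $\pi_0$ be as in Lemma \ref{lem:gap}. We use the Poisson priors with $t_1:=t+t^{4/5}$ and the probability measures
\[
\pi_\pm:=2(1-\epsilon)\nu_\pm+\big(1-(1-\epsilon)\|\nu\|\big)\pi_0\ \ge\ \epsilon\pi_0 .
\]
By \eqref{eq:TV} and Lemma \ref{lem:gap}, the profiles are within distance $C(e^{-M}/\epsilon)^{1/2}$. The means $\theta_\pm$ of $U$ satisfy
\[
\theta_+-\theta_-\ge2(1-\epsilon-o(1))\,tE .
\]

This time we normalize, setting $\mu(\{s\}):=x_s/\Lambda$. If $\Lambda=0$, let $\mu$ be any point mass. The decay of $\Psi$ and of $\pi_0$ gives $\pi_\pm(y^2>\sqrt t)\lesssim at^{-1/4}$. Bound the contribution to $\Lambda$ of the points $x_s\le\sqrt t$ by its variance, and the contribution of the others by its mean. This gives
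\[
\IE|\Lambda-t_1|\le(t_1\sqrt t)^{1/2}+2t_1\pi_\pm(y^2>\sqrt t)\lesssim at^{3/4}=o(t^{4/5}).
\]

Take one i.i.d.\ sequence from $\mu$. Realize $(N_s)$ as the counts of its first $n'\sim\Po(\Lambda)$ terms, and $(N'_s)$ as the counts of the next $m'\sim\Po(r\Lambda)$ terms. Realize the two actual expeditions as its first $n$ terms and the next $m$ terms, with $n$ and $m$ independent of everything else. With probability tending to one we have $n\le n'$, and then the actual data are a prefix of the auxiliary sample. The two laws of the actual data are therefore within distance $C(e^{-M}/\epsilon)^{1/2}+o(1)$. Moreover,
\[
|S_{t,T}-U|\le|n-n'|+|n+m-n'-m'|=O_P(wt^{4/5}),\qquad U-\theta_\pm=O_P(\sqrt{rt}),
\]
and both errors are $o_P(tE)$ by \eqref{eq:Eprops}. If $M$ is large in terms of $\epsilon$, \eqref{eq:LC} now gives
\[
\liminf\frac{\cR^*_{\rm cl}}{\cE(L/w)^2}\ge\big(1-C(e^{-M}/\epsilon)^{1/2}\big)(1-\epsilon)^2 .
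\]
Let $M\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Fixed Sample Sizes}

\begin{proof}[Proof of Corollary \ref{cor:size}]
Let $\cR^{\rm fix}$ be the minimax risk with fixed sizes, and put $t_\pm:=n\pm\sqrt n\log n$. Realize the fixed-size problem and the Poisson problems with parameters $(r,t_\pm)$ on one i.i.d.\ sequence. Each draw contains at most $B$ species, so the three targets differ in $L^2$ by $O(Bw\sqrt n\log n)$.

Except with a probability smaller than any power of $1/n$, the Poisson sample for $t_-$ is a prefix of the fixed sample, and the fixed sample is a prefix of the Poisson sample for $t_+$. An estimator designed for a shorter sample can therefore be run on a longer one. On the exceptional event we predict zero. The triangle inequality gives
\[
\sqrt{\cR_B^*(r,t_+)}-\zeta\le\sqrt{\cR^{\rm fix}}\le\sqrt{\cR_B^*(r,t_-)}+\zeta,\qquad \zeta=O(Bn^{-1/2}\log n).
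\]
Uniformly in $r\ge r_0$ we have $\zeta=o(B\sqrt{\rho(r,n)})$. Replacing $n$ by $t_\pm$ changes the formulas in Theorems \ref{thm:main} and \ref{thm:sharp} by a factor $1+o(1)$, which completes the proof.
\end{proof}

\end{document}
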